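# Arbitrary strong order, uniformly in the number of particles, for McKean–Vlasov equations with super-linear measure dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bao, Reisinger, Ren and Stockinger proved that a tamed Milstein scheme for mean-field particle systems has strong order one, uniformly in the number $N$ of particles. We construct explicit schemes of every strong order $r/2$, $r\in\mathbb N$, uniformly in $N$. Both coefficients may depend nonlinearly and super-linearly on the state and on the measure, and monotonicity is needed only on average. The particle system converges to its limit at the optimal rate $N^{-1/2}$ in every dimension, provided the first derivatives are locally Lipschitz with polynomial constants. Deleting all iterated integrals that couple different particles costs $\sqrt{\delta/N}$ at step size $\delta$, and we prove a matching lower bound.

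## 1. Introduction

Let $(\xi^i,W^i)_{i\ge1}$ be i.i.d., where $W^i$ is an $m$-dimensional Brownian motion and $\xi^i\in\mathbb R^d$ is independent of $W^i$. As in [1], $\xi^i$ has finite moments of all orders. On $[0,T]$ consider the McKean–Vlasov equation
$$d\bar X^i_t=b(\bar X^i_t,\mu_t)\,dt+\sigma(\bar X^i_t,\mu_t)\,dW^i_t,\qquad \mu_t=\mathrm{Law}(\bar X^i_t),\quad \bar X^i_0=\xi^i, \tag{1.1}$$
and its particle system
$$dX^{i,N}_t=b(X^{i,N}_t,\mu^N_t)\,dt+\sigma(X^{i,N}_t,\mu^N_t)\,dW^i_t,\qquad \mu^N_t=\frac1N\sum_{j=1}^N\delta_{X^{j,N}_t},\quad X^{i,N}_0=\xi^i. \tag{1.2}$$
We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm and $\|Y\|_{*,p}=\|\sup_{t\le T}|Y_t|\|_p$. The step size is $\delta=T/M\le1$, and $t_n=n\delta$.

### Previous results

The main theorem of [1] is the bound $\|X^{i,N}-Y^i\|_{*,p}\le C\delta$ for a tamed Milstein scheme $Y$. There $b$ is one-sided Lipschitz in the state and $\sigma$ is Lipschitz. Both are twice differentiable, and both are Lipschitz and bounded in the measure. The resulting mean-square error for (1.1) is $O(\delta^2+\phi(N))$, where $\phi(N)$ is $N^{-1/2}$, $N^{-1/2}\log N$ or $N^{-2/d}$ for $d<4$, $d=4$ or $d>4$. The best related results known to me are as follows.

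*Order one.* Kumar and Neelima [2] need only one derivative. Kumar, Neelima, Reisinger and Stockinger [3] and Zhu, Zhao and Gan [4] also allow $\sigma$ to be super-linear in the state, and [4] covers a wide class of tamings. These results assume global Lipschitz continuity in the measure. Extensions to non-differentiable drifts and to jumps are in [5, 6].

*Super-linear measure dependence.* Chen, dos Reis and Stockinger [7] and Soni, Neelima, Kumar and dos Reis [8] obtain order $1/2$ when the super-linear dependence enters through a pair kernel.

*Higher order.* Higher-order schemes are known for a fixed SDE [9, 10] and for Lipschitz mean-field equations without particle approximation [11]. I know of no strong order above one that is uniform in $N$.

*The rate $N^{-1/2}$.* This rate is known for Lipschitz kernels [12], for coefficients with three bounded derivatives ([13], building on [14]), for Lipschitz functions of integrals of Lipschitz kernels [15], and for super-linear pair kernels [8]. See also [16] for mean-field SPDEs. The case of general super-linear measure dependence is described as open in [8]. Liu, Guo, Gao and Yuan [17] prove convergence for such drifts under local monotonicity, without a rate.

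### What is new

1. We obtain **every order $r/2$, uniformly in $N$**, for general super-linear measure dependence (Theorem 1). Order one is already new for super-linear pair kernels.
2. We obtain **the rate $N^{-1/2}$** without any kernel structure (Theorem 2). This answers the question in [8] for monotone coefficients with one locally Lipschitz derivative. Under the hypotheses of [1], it replaces $\phi(N)$ by $1/N$.
3. We determine **the sharp cost $\sqrt{\delta/N}$ of omitting cross-particle integrals** (Theorems 1 and 3). For the Milstein scheme these are the $O(N^2)$ Lévy areas in the Lions-derivative term. In [1] their effect is bounded by $\phi(N)^{1/2}$, for globally Lipschitz coefficients.

The main new tool is a Lyapunov function that turns averaged monotonicity into moment bounds of all orders for each particle. Increment taming, and the combination of crude a priori bounds with rare-event estimates, come from Hutzenthaler and Jentzen [18]. Particle-wise stopping times appear in [19]. The lower bound adapts the example of Clark and Cameron [20].

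## 2. Hypotheses and results

### 2.1 Hypotheses

Let $\mathcal P$ be the set of probability measures on $\mathbb R^d$ with all moments finite, and let $\mathbb W_2$ be the Wasserstein distance. The coefficients $b$ and $\sigma$ map $\mathbb R^d\times\mathcal P$ to $\mathbb R^d$ and $\mathbb R^{d\times m}$. The letter $f$ stands for either of them.

For $\mathbf x=(x_1,\dots,x_N)$ and $I\subset\{1,\dots,N\}$ put
$$\mu^{\mathbf x}=\frac1N\sum_j\delta_{x_j},\qquad f_i(\mathbf x)=f(x_i,\mu^{\mathbf x}),$$
$$|\mathbf x|_a=\Big(\frac1N\sum_j|x_j|^a\Big)^{1/a},\qquad w_{I,a}(\mathbf x)=\Big(1+\sum_{j\in I}|x_j|+|\mathbf x|_a\Big)^a .$$
Bold letters denote $N$-tuples, so that $\mathbf b=(b_1,\dots,b_N)$. Below, $K>0$ and $q\ge2$ are fixed.

**(Lip)** For all $x,y,\mu,\nu$,
$$|f(x,\mu)-f(y,\nu)|\le K\big(1+|x|^q+|y|^q+\mu(|\cdot|^q)+\nu(|\cdot|^q)\big)\big(|x-y|+\mathbb W_2(\mu,\nu)\big).$$

**(Mon)** For every $c>0$ there is $L_c\ge0$ such that, for all random variables $X,Y$ with laws $\mu,\nu\in\mathcal P$,
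$$\mathbb E\big[2\langle X-Y,b(X,\mu)-b(Y,\nu)\rangle+c|\sigma(X,\mu)-\sigma(Y,\nu)|^2\big]\le L_c\,\mathbb E|X-Y|^2 .$$

For $\mathbf j=(j_1,\dots,j_l)$ write $\partial_{\mathbf j}=\partial_{x_{j_1}}\cdots\partial_{x_{j_l}}$. Given $i$, let $J$ be the *set* $\{i,j_1,\dots,j_l\}$.

**(S$_r$)** For all $N$ and $i$, the function $f_i$ is $C^{r-1}$. For all $\mathbf j$ of length $1\le l\le r-1$,
$$|\partial_{\mathbf j}f_i(\mathbf x)|\le KN^{1-|J|}w_{J,q}(\mathbf x), \tag{2.1}$$
$$|\partial_{\mathbf j}f_i(\mathbf x)-\partial_{\mathbf j}f_i(\mathbf y)|\le KN^{1-|J|}\big(w_{J,q}(\mathbf x)+w_{J,q}(\mathbf y)\big)\Big(\sum_{j\in J}|x_j-y_j|+|\mathbf x-\mathbf y|_2\Big). \tag{2.2}$$

Thus each other particle in which we differentiate contributes a factor $1/N$. Condition (S$_1$) adds nothing to (Lip).

**Example A (the setting of [1]).** Suppose that:

- $b$ is one-sided Lipschitz in $x$, locally Lipschitz in $x$ with a polynomial constant, and Lipschitz in $\mu$, each uniformly in the other variable;
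- $\sigma$ is globally Lipschitz;
- the gradient $\nabla f(x,\mu)$ and the Lions derivative $D^Lf(x,\mu)(y)$ exist, and are Lipschitz in all arguments up to a factor polynomial in the spatial arguments and second moments.

These conditions follow from assumptions $(\mathbf A_b^1)$, $(\mathbf A_b^3)$, $(\mathbf A_\sigma^1)$, $(\mathbf A_\sigma^3)$ of [1]. They give (Lip) and (Mon) directly. They give (S$_2$) by the standard formula [21, Proposition 5.35]
$$\partial_{x_j}f_i(\mathbf x)=\mathbf 1_{i=j}\nabla f(x_i,\mu^{\mathbf x})+N^{-1}D^Lf(x_i,\mu^{\mathbf x})(x_j). \tag{2.3}$$

**Example B (nonlinear functionals).** Let
$$f(x,\mu)=\Phi\Big(x,\int\varphi(x,y_1,\dots,y_n)\,\mu^{\otimes n}(dy)\Big),$$
where $\Phi$ and $\varphi$ are vector-valued $C^r$ maps with derivatives of polynomial growth. Then (Lip) holds by coupling and Cauchy–Schwarz, and (S$_r$) holds as well. Indeed, at $\mu^{\mathbf x}$ the integral is an $n$-fold average, and $\partial_{\mathbf j}$ pins $|J|-1$ of its indices. With the chain rule this gives (2.1) for $l\le r$. The mean value theorem and Cauchy–Schwarz then give (2.2) for $l\le r-1$.

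**Example C (super-linear in state and measure).** For $d=m=1$ let
$$b(x,\mu)=x-x^3\!\int y^4\mu(dy)-\int(x-y)^3\mu(dy),\qquad \sigma(x,\mu)=\int\big(1+(x-y)^2\big)^{3/4}\mu(dy).$$
By Example B, (Lip) and every (S$_r$) hold. To check (Mon), note that $X\mapsto X^3\,\mathbb EX^4$ is the gradient of the convex functional $\frac18(\mathbb EX^4)^2$, so it is monotone. Let $(X',Y')$ be an independent copy of $(X,Y)$, and put $U=X-X'$ and $V=Y-Y'$. By symmetrisation and Jensen's inequality, the two convolution terms contribute at most
$$\mathbb E\Big[\Big(-\tfrac12(U^2+V^2)+\tfrac{9c}4(|U|+|V|)\Big)(U-V)^2\Big]\le C_c\,\mathbb E|X-Y|^2 .$$

### 2.2 The schemes

We use the stochastic Taylor expansion [9], arranged in powers of $\sqrt t$. Fix $r\ge1$ and a starting configuration $\mathbf x$. Put $f_i^{[-1]}=0$ and $f_i^{[0]}=f_i(\mathbf x)$. Define recursively
$$Z^k_i(t)=\int_0^tb_i^{[k-2]}\,ds+\int_0^t\sigma_i^{[k-1]}\,dW^i_s,\qquad 1\le k\le r,$$
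$$f_i^{[k]}(t)=\sum_{l=1}^k\frac1{l!}\sum_{\substack{k_1+\dots+k_l=k\\ k_1,\dots,k_l\ge1}}D^lf_i(\mathbf x)\big[\mathbf Z^{k_1}(t),\dots,\mathbf Z^{k_l}(t)\big],\qquad 1\le k\le r-1,$$
where $D^l$ is the ordinary $l$-th derivative on $(\mathbb R^d)^N$. The **full increment** is
$$\Delta_i(t)=\sum_{k=1}^rZ^k_i(t)+\int_0^t\mathbb E\,b_i^{[r-1]}(s)\,ds. \tag{2.4}$$
For $r=1$ this is the Euler increment. For $r=2$, by (2.3), it is the untamed Milstein increment of [1]. In general, Itô's product rule makes it a finite linear combination of iterated Itô integrals of $(t,W^1,\dots,W^N)$ of length at most $r$.

The **decoupled increment** is
$$\Delta^\circ_i(t)=\mathbb E[\Delta_i(t)\mid W^i].$$
It is obtained by replacing each integrand in $Z^k_i$ by its conditional expectation given $W^i$. Equivalently, one deletes every iterated integral that contains some $dW^j$ with $j\ne i$.

Let $\theta(z)=z/\max(1,|z|)$ be the projection onto the unit ball. The **full scheme** is
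$$Y_0^i=\xi^i,\qquad Y^i_{t_n+t}=Y^i_{t_n}+\theta(\Delta_i(t)),\qquad 0\le t\le\delta,$$
where $\Delta_i$ is computed from $\mathbf x=\mathbf Y_{t_n}$ and the paths $W^j_{t_n+\cdot}-W^j_{t_n}$. The **decoupled scheme** $\mathbf Y^\circ$ is defined in the same way with $\Delta_i^\circ$.

### 2.3 Results

Constants $C$ may depend on $p,r,T,d,m$, the coefficients and the initial law. They never depend on $N$, $\delta$ or the particle index.

**Theorem 1.** *Let $r\ge1$ and assume (Lip), (Mon) and (S$_r$). Then (1.2) has a unique strong solution, and for every $p\ge1$,*
$$\|X^{i,N}-Y^i\|_{*,p}\le C\delta^{r/2},\qquad \|X^{i,N}-Y^{\circ,i}\|_{*,p}\le C\big(\delta^{r/2}+\sqrt{\delta/N}\big).$$

**Theorem 2.** *Under (Lip) and (Mon), equation (1.1) has a unique strong solution with $\|\bar X^i\|_{*,p}<\infty$ for all $p$. If (S$_2$) also holds, then for every $p\ge1$,*
$$\|\bar X^i-X^{i,N}\|_{*,p}\le CN^{-1/2}.$$
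*Consequently, under (S$_r$) with $r\ge2$,*
$$\|\bar X^i-Y^i\|_{*,p}+\|\bar X^i-Y^{\circ,i}\|_{*,p}\le C\big(\delta^{r/2}+N^{-1/2}\big).$$

For example, take $m=1$ and $r=3$. On the grid, the decoupled scheme needs only the two Gaussian variables $W^i_\delta$ and $\int_0^\delta W^i_s\,ds$ per particle and step. Its error is $O(\delta^{3/2}+N^{-1/2})$.

For the lower bounds, let $\mathcal G_\ell$ be the $\sigma$-field generated by the iterated Itô integrals of length at most $\ell$ of $(t,W^j)$ over the grid intervals, taken for each $j\le N$ separately.

**Theorem 3.** *Let $d=3$, $m=1$, $\xi^i=0$, and*
$$b(x,\mu)=(0,0,x^{(1)}),\qquad \sigma(x,\mu)=\Big(1,\int y^{(1)}\mu(dy),0\Big).$$
*These coefficients satisfy all the hypotheses above, and:*

*(a) $\mathbb E|X^{i,N}_T-\bar X^i_T|^2=T^2/(2N)$.*

*(b) For every $\ell\ge1$ there is $\kappa_\ell>0$ such that every $\mathcal G_\ell$-measurable $A$ satisfies*
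$$\mathbb E|X^{i,N}_T-A|^2\ge\kappa_\ell\,T\delta\,(N-1)/N^2 .$$

*(c) For $\ell=1$, that is, for methods using only Brownian increments, the minimal mean-square error is*
$$\frac{T\delta^2}{12}+\frac{T\delta(N-1)}{4N^2}.$$

So for $N\ge2$, cross-particle integrals can in general be omitted without losing the accuracy $\delta^{r/2}$ for (1.2) exactly when $N\gtrsim\delta^{1-r}$. For the Milstein scheme the threshold is $N\delta\gtrsim1$.

The method also applies to the original schemes of [1]. Their increment is (2.4) with $r=2$, without $\theta$, and with the term $tb$ replaced by $tb_\delta$. Here $b_\delta=b/(1+\delta|b|)$ or $b_\delta=b/(1+\delta|b|^2)$.

**Corollary 4.** *In the setting of Example A, both schemes of [1] approximate (1.2) with error at most $C\delta$ in every norm $\|\cdot\|_{*,p}$. If the Lions-derivative term is deleted, the error is at most $C(\delta+\sqrt{\delta/N})$. In all these cases the error for (1.1) is at most $C(\delta+N^{-1/2})$.*

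## 3. One-step estimates

In this section $\mathbf x$ is deterministic and $0\le t\le\delta$. We write $A=O_I(\eta)$ if there is an exponent $a\ge2$ such that
$$\|A\|_p\le C_p\,\eta\,w_{I,a}(\mathbf x)\qquad\text{for every }p\ge1 .$$
Here $a$ and $C_p$ are independent of $N,\delta,t,\mathbf x$ and the particle indices, and **$a$ is independent of $p$**. We abbreviate $O_{\{i\}}$ to $O_i$.

By Hölder's inequality, $O_I(\eta)\,O_{I'}(\eta')=O_{I\cup I'}(\eta\eta')$. Integration in $ds$ gains a factor $\delta$. By the Burkholder–Davis–Gundy (BDG) inequality, Itô integration gains $\delta^{1/2}$. In both cases the bound also holds for the supremum over $t\le\delta$.

Minkowski's inequality gives
$$\frac1N\sum_jw_{I\cup\{j\},a}\le2^aw_{I,a}. \tag{3.1}$$
Hence, if $A_j=O_j(\eta)$ for all $j$, then $|\mathbf A|_s=O_\emptyset(\eta)$ for each fixed $s\ge1$. Indeed, $\||\mathbf A|_s\|_p^s\le N^{-1}\sum_j\|A_j\|_p^s$ for $p\ge s$.

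For $i\in I$ and $j\in I\setminus\{i\}$, sums over tuples $\mathbf j$ of a fixed length $l$ satisfy
$$\sum_{\mathbf j}N^{1-|J|}w_{I\cup J,a}\le Cw_{I,a},\qquad \sum_{\mathbf j:\ j\in J}N^{1-|J|}w_{I\cup J,a}\le\frac CNw_{I,a}. \tag{3.2}$$
The first bound does not involve $j$ and also holds for $I=\{i\}$. To prove (3.2), note that each set $J$ arises from at most $(l+1)^l$ tuples. Then apply (3.1) once for each element of $J\setminus\{i\}$, respectively $J\setminus\{i,j\}$.

From (2.1) and (3.2) we obtain, for $l\le r-1$,
$$H^s_j=O_j(\eta_s)\ \text{ for all }j,s\quad\Longrightarrow\quad D^lf_i(\mathbf x)[\mathbf H^1,\dots,\mathbf H^l]=O_i(\eta_1\cdots\eta_l). \tag{3.3}$$

**Lemma 5.** *We have $f_i^{[k]}(t)=O_i(\delta^{k/2})$, $\sup_t|Z_i^k(t)|=O_i(\delta^{k/2})$ and $\sup_t|\Delta_i(t)|=O_i(\delta^{1/2})$. Moreover,*
$$f_i(\mathbf x+\boldsymbol\Delta(t))=\sum_{k=0}^{r-1}f_i^{[k]}(t)+O_i(\delta^{r/2}). \tag{3.4}$$

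*Proof.* By (Lip), $f_i(\mathbf x)=O_i(1)$. The first three claims follow by induction from (3.3) and the integration rules.

For $r=1$, (3.4) follows from (Lip). Let $r\ge2$. For $\mathbf j$ of length $r-1$ and $0\le s\le1$, (2.2) gives
$$\partial_{\mathbf j}f_i(\mathbf x+s\boldsymbol\Delta)-\partial_{\mathbf j}f_i(\mathbf x)=O_J(N^{1-|J|}\delta^{1/2}).$$
Taylor's formula with integral remainder and (3.2) then give
$$f_i(\mathbf x+\boldsymbol\Delta)=\sum_{l=0}^{r-1}\frac1{l!}D^lf_i(\mathbf x)[\boldsymbol\Delta,\dots,\boldsymbol\Delta]+O_i(\delta^{r/2}).$$
Insert (2.4), assigning order $k$ to $\mathbf Z^k$ and order $r+1$ to the last term. The terms of total order $k\le r-1$ sum to $f_i^{[k]}$. The finitely many others are $O_i(\delta^{r/2})$ by (3.3). ∎

We use the $L^p$ form of the Efron–Stein inequality. Let $F$ be a function of independent random elements $\zeta_0,\dots,\zeta_n$. Let $F^{(j)}$ be obtained by replacing $\zeta_j$ with an independent copy. For $p\ge2$,
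$$\|F-\mathbb E[F\mid\zeta_0]\|_p^2\le C_p\sum_{j=1}^n\|F-F^{(j)}\|_p^2. \tag{3.5}$$
This follows from the Burkholder and Minkowski inequalities, because the Doob martingale of $F$ has increments $\mathbb E[F-F^{(j)}\mid\zeta_0,\dots,\zeta_j]$.

**Lemma 6.** *The process $\Delta_i-\Delta_i^\circ$ has mean zero, and $\sup_t|\Delta_i(t)-\Delta^\circ_i(t)|=O_i(\delta N^{-1/2})$.*

*Proof.* The mean is zero by definition. Let the superscript $(j)$ denote replacement of $W^j$ by an independent copy. We claim that, for all $i\ne j$,
$$f_i^{[k]}-f_i^{[k],(j)}=O_{\{i,j\}}(\delta^{k/2}/N),\qquad Z_i^k-Z_i^{k,(j)}=O_{\{i,j\}}(\delta^{k/2}/N). \tag{3.6}$$
The first difference vanishes for $k\le0$. Since $W^i$ is unchanged, the second estimate at level $k$ follows from the first at levels $k-1$ and $k-2$.

Now assume the second estimate up to level $k$. The variable $f_i^{[k]}$ is a finite linear combination of sums
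$$\sum_{\mathbf j}\partial_{\mathbf j}f_i(\mathbf x)\big[Z^{k_1}_{j_1},\dots,Z^{k_l}_{j_l}\big],\qquad k_1+\dots+k_l=k.$$
By the second bound in (3.2), the tuples containing $j$ contribute $O_{\{i,j\}}(\delta^{k/2}/N)$, both before and after resampling. For the other tuples, resample the $l$ factors one at a time. Each difference gains $1/N$ by the induction hypothesis, and we sum using the first bound in (3.2). This proves (3.6).

By (3.5) and (3.1),
$$f_i^{[k]}-\mathbb E[f_i^{[k]}\mid W^i]=O_i(\delta^{k/2}N^{-1/2}).$$
This difference is zero for $k=0$. Integration against $ds$ or $dW^i$ completes the proof. ∎

### Admissible schemes

We treat all the schemes together. Consider a recursion
$$Y^i_0=\xi^i,\qquad Y^i_{t_n+t}=Y^i_{t_n}+\Psi_i\big(t;\mathbf Y_{t_n},\mathbf W_{t_n+\cdot}-\mathbf W_{t_n}\big),$$
where $\Psi_i$ is measurable, adapted, continuous in $t$, and zero at $t=0$. Let $\eta=\eta(\delta,N)\in[\delta^{r/2},2\delta^{1/2}]$. We call the scheme **$\eta$-admissible** if:

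- **(A1)** the defect $\rho_i=\Psi_i-\Delta_i$ satisfies $\sup_t|\rho_i(t)|=O_i(\eta\delta^{1/2})$ and $\mathbb E\rho_i(\delta)=O_i(\eta\delta)$;
- **(A2)** for every $p$ there are $C_p,a_p$, independent of $N,i,\delta$, with $\|\max_n|Y^i_{t_n}|\|_p\le C_p\delta^{-a_p}$.

**Proposition 7.** *Under (Lip), (Mon) and (S$_r$), every $\eta$-admissible scheme satisfies $\|X^{i,N}-Y^i\|_{*,p}\le C\eta$ for all $p$.*

We prove this in Sections 4 and 5.

## 4. Moment bounds

Averaged monotonicity implies pointwise monotonicity at a frozen measure:
$$2\langle x-y,b(x,\mu)-b(y,\mu)\rangle+c|\sigma(x,\mu)-\sigma(y,\mu)|^2\le L_c|x-y|^2. \tag{4.1}$$
A similar fact is known for law-invariant monotone operators [22]. To prove (4.1), take $U\sim\mu$ and an independent event $A$ of probability $\epsilon$. Apply (Mon) to
$$X=x\mathbf 1_A+U\mathbf 1_{A^c},\qquad Y=y\mathbf 1_A+U\mathbf 1_{A^c}.$$
The contribution of $A^c$ to the left side is nonnegative, so we may drop it. Divide by $\epsilon$ and let $\epsilon\to0$, using (Lip).

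Fix $i$ and define the inner product
$$Q(\mathbf x,\mathbf y)=\frac1N\sum_j\big(\langle x_i-x_j,y_i-y_j\rangle+\langle x_j,y_j\rangle\big).$$
Write $Q(\mathbf x)=Q(\mathbf x,\mathbf x)$, also for tuples of matrices. Then
$$\tfrac13\big(|x_i|^2+|\mathbf x|_2^2\big)\le Q(\mathbf x)\le3\big(|x_i|^2+|\mathbf x|_2^2\big). \tag{4.2}$$
Our Lyapunov function is $V=1+Q$. Put $S=|\sigma_i|^2+|\boldsymbol\sigma|_2^2$. For every $c>0$,
$$2Q(\mathbf x,\mathbf b(\mathbf x))+c\,S(\mathbf x)\le C_cV(\mathbf x). \tag{4.3}$$

To see this, first average (4.1) over the pairs $(x_i,x_j)$, $j\le N$, with $\mu=\mu^{\mathbf x}$. Next apply (Mon), with constant $2c$, to $X\sim\mu^{\mathbf x}$ and $Y=0$, which gives
$$\frac1N\sum_j\big(2\langle x_j,b_j\rangle+c|\sigma_j|^2\big)\le C_c(1+|\mathbf x|_2^2).$$
Adding the two bounds yields $2Q(\mathbf x,\mathbf b)+cQ(\boldsymbol\sigma)\le C_cV$. Since $S\le3Q(\boldsymbol\sigma)$ and $c$ is arbitrary, (4.3) follows.

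Recall that $Z_j^1(t)=\sigma_j(\mathbf x)W_t^j$. By (4.2) and Cauchy–Schwarz,
$$\mathbb E\,Q(\mathbf Z^1(t))\le3tS,\qquad \mathbb E\,Q(\mathbf x,\mathbf Z^1(t))^2\le3tVS. \tag{4.4}$$

We say that a family of random variables or processes has *bounded moments* if every norm $\|\cdot\|_p$, respectively $\|\cdot\|_{*,p}$, is bounded uniformly in $N$, $i$ and $\delta$.

**Lemma 8.** *Under (Lip) and (Mon), system (1.2) has a unique strong solution, and $X^{i,N}$ has bounded moments.*

*Proof.* The coefficients are locally Lipschitz, so there is a unique solution $\mathbf X$ up to an explosion time. By Itô's formula, (4.4) and (4.3), the drift of $V(\mathbf X_t)^p$ is at most
$$pV^{p-1}\big(2Q(\mathbf X,\mathbf b)+(6p-3)S\big)\le C_pV^p .$$
Hence $e^{-C_pt}V(\mathbf X_t)^p$ is a nonnegative local supermartingale up to explosion. The maximal inequality gives $\mathbb P(\sup_tV(\mathbf X_t)>\lambda)\le C\lambda^{-p}$. This holds for all $p$ and $i$, which excludes explosion and proves the moment bounds. ∎

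**Lemma 9.** *Under the hypotheses of Proposition 7, every admissible scheme has bounded moments.*

*Proof.* **One step.** Write $\boldsymbol\Psi(\delta)=\boldsymbol\zeta+\boldsymbol\vartheta$ with $\boldsymbol\zeta=\mathbf Z^1(\delta)$. By Lemma 5, (A1) and $\eta\le2\delta^{1/2}$,
$$\vartheta_j=O_j(\delta),\qquad \mathbb E\vartheta_j=\delta b_j(\mathbf x)+O_j(\delta^{3/2}).$$
Define $u$ by $V(\mathbf x+\boldsymbol\Psi(\delta))=V(\mathbf x)(1+u)$. Then
$$Vu=2Q(\mathbf x,\boldsymbol\zeta)+2Q(\mathbf x,\boldsymbol\vartheta)+Q(\boldsymbol\zeta+\boldsymbol\vartheta).$$
Since $V\ge1$, we have $u=O_i(\delta^{1/2})$. By (4.4),
$$\mathbb Eu\le\delta\,\frac{2Q(\mathbf x,\mathbf b)+3S}V+O_i(\delta^{3/2}),\qquad \mathbb Eu^2\le\frac{12\delta S}V+O_i(\delta^{3/2}).$$
Let $a$ be a common exponent for these three $O_i$ terms. It does not depend on $p$.

For integers $p\ge3$ we have $(1+u)^p\le1+pu+2^p(u^2+|u|^p)$. If $w_{\{i\},a}(\mathbf x)\le\delta^{-1/6}$, then the $O_i(\delta^{3/2})$ terms are at most $C\delta$, and $\mathbb E|u|^p\le C_p\delta^{p/3}\le C_p\delta$. Thus (4.3) gives
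$$\mathbb E\,V(\mathbf x+\boldsymbol\Psi(\delta))^p\le(1+C_p\delta)V(\mathbf x)^p\qquad\text{whenever }w_{\{i\},a}(\mathbf x)\le\delta^{-1/6}. \tag{4.5}$$

**Stopping.** Let $\Lambda=\frac13\delta^{-1/(6a)}$. If $\Lambda<1$, then $\delta$ is bounded below and (A2) already bounds the grid values. So assume $\Lambda\ge1$. Define
$$\tau=M\wedge\min\{n:|\mathbf Y_{t_n}|_a>\Lambda\},\qquad \tau_i=\tau\wedge\min\{n:|Y^i_{t_n}|>\Lambda\},$$
$$G_i=\max_{n\le\tau_i}|Y^i_{t_n}|,\qquad H_i=\max_{n\le\tau}|Y^i_{t_n}|,\qquad F_i=\max_{n\le M}|Y^i_{t_n}|.$$
For $n<\tau_i$, estimate (4.5) applies conditionally at $\mathbf x=\mathbf Y_{t_n}$. Hence $(1+C_p\delta)^{-n}V(\mathbf Y_{t_{n\wedge\tau_i}})^p$ is a nonnegative supermartingale. As in Lemma 8, $G_i$ has bounded moments.

If $\tau_i<\tau$ then $G_i>\Lambda$, and if $\tau<M$ then $|\mathbf H|_a>\Lambda$. Therefore
$$H_i\le G_i+F_i\mathbf 1_{\{G_i>\Lambda\}},\qquad F_i\le H_i+F_i\mathbf 1_{\{|\mathbf H|_a>\Lambda\}}. \tag{4.6}$$
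By Markov's inequality, $\mathbb P(G_i>\Lambda)\le C_k\delta^k$ for every $k$. The first inequality in (4.6), Cauchy–Schwarz and (A2) show that $H_i$ has bounded moments. By Minkowski's inequality, so does $|\mathbf H|_a$. The same argument applied to the second inequality shows that $F_i$ has bounded moments.

**Between grid points.** We have $\sup_t|\Psi_i(t)|=O_i(\delta^{1/2})$. So for $p\ge2$,
$$\mathbb E\max_n\sup_{t\le\delta}|Y^i_{t_n+t}-Y^i_{t_n}|^p\le CM\delta^{p/2}\le C. \qquad ∎$$

## 5. Stability and the time-discretisation error

**Lemma 10.** *Assume (Lip) and (Mon). Let $Y^1,\dots,Y^N$ be continuous adapted processes with bounded moments and $Y^i_0=\xi^i$. Define the residuals*
$$R^i_t=Y^i_t-\xi^i-\int_0^tb_i(\mathbf Y_s)\,ds-\int_0^t\sigma_i(\mathbf Y_s)\,dW^i_s,$$
*and put $\varepsilon_p=\max_j\|R^j\|_{*,p}$. Then $\|X^{i,N}-Y^i\|_{*,p}\le C\varepsilon_{4p}$ for $p\ge4$.*

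*Proof.* Put $k=p/2$. We begin with a scalar estimate. Let $u,B,g\ge0$ and $A$ be adapted processes whose suprema have all moments. Suppose that $u_0=0$ and
$$du=A\,dt+d\mathcal M,\qquad d\langle\mathcal M\rangle\le4uB\,dt,\qquad A+2kB\le C(u+g^2) \tag{5.1}$$
for a continuous martingale $\mathcal M$. Then
$$\|\sqrt u\|_{*,p}\le C\sup_t\|g_t\|_p. \tag{5.2}$$
Indeed, by Itô's formula and Young's inequality, the drift of $u^k$ is at most $C(u^k+g^p)-2ku^{k-1}B$. Gronwall's lemma gives
$$\sup_t\mathbb Eu_t^k+\mathbb E\int_0^Tu^{k-1}B\,dt\le C\sup_t\mathbb Eg_t^p.$$
By BDG, the expected supremum of the martingale part of $u^k$ is at most
$$C\,\mathbb E\Big(\int_0^Tu^{2k-1}B\,dt\Big)^{1/2}\le\tfrac12\mathbb E\sup_tu_t^k+C\,\mathbb E\int_0^Tu^{k-1}B\,dt.$$
This proves (5.2).

Set $\tilde{\mathbf Y}=\mathbf Y-\mathbf R$, whose components have bounded moments by (Lip). Set $\mathbf e=\mathbf X-\tilde{\mathbf Y}$. Then $\mathbf e_0=0$ and
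$$de^j=\big(b_j(\mathbf X)-b_j(\mathbf Y)\big)dt+\beta_j\,dW^j,\qquad \beta_j=\sigma_j(\mathbf X)-\sigma_j(\mathbf Y).$$

**The averaged error.** Take
$$u=|\mathbf e|_2^2,\qquad B=|\boldsymbol\beta|_2^2,\qquad g=\sum_{f\in\{b,\sigma\}}|\mathbf f(\tilde{\mathbf Y})-\mathbf f(\mathbf Y)|_2 .$$
Add and subtract $f_j(\tilde{\mathbf Y})$. For each $(t,\omega)$, apply (Mon) to the pair $(X^{j,N}_t,\tilde Y^j_t)$ with a uniformly distributed index $j$. This gives (5.1). By (Lip) and Hölder's inequality, $\|g_t\|_p\le C\varepsilon_{2p}$. Hence
$$\big\||\mathbf e|_2\big\|_{*,p}\le C\varepsilon_{2p}\qquad\text{for all }p\ge4. \tag{5.3}$$

**One particle.** Take
$$u=|e^i|^2,\qquad B=|\beta_i|^2,\qquad g=\sum_{f\in\{b,\sigma\}}|f(\tilde Y^i,\mu^{\mathbf X})-f(Y^i,\mu^{\mathbf Y})| .$$
Now (5.1) follows from (4.1) with $\mu=\mu^{\mathbf X}$. We have $\mathbb W_2(\mu^{\mathbf X},\mu^{\mathbf Y})\le|\mathbf e|_2+|\mathbf R|_2$. So (Lip), Hölder's inequality and (5.3) give $\|g_t\|_p\le C\varepsilon_{4p}$. Thus $\|e^i\|_{*,p}\le C\varepsilon_{4p}$. Since $X^{i,N}-Y^i=e^i-R^i$, the lemma follows. ∎

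**Proof of Proposition 7.** By Lemmas 9 and 10, it suffices to show that $\|R^i\|_{*,p}\le C\eta$ for all $p\ge2$.

The residual accumulated during one step from $\mathbf x$ is
$$\mathcal R(t)=\Psi_i(t)-\int_0^tb_i(\mathbf x+\boldsymbol\Psi(s))\,ds-\int_0^t\sigma_i(\mathbf x+\boldsymbol\Psi(s))\,dW_s^i .$$
By (3.4), (Lip) and (A1),
$$f_i(\mathbf x+\boldsymbol\Psi(s))=\sum_{k=0}^{r-1}f_i^{[k]}(s)+O_i(\eta).$$
Comparison with (2.4) gives
$$\mathcal R(t)=\rho_i(t)+\int_0^t\big(\mathbb Eb_i^{[r-1]}-b_i^{[r-1]}\big)ds+\int_0^tO_i(\eta)\,ds+\int_0^tO_i(\eta)\,dW^i_s .$$
The second and fourth terms have mean zero. The supremum of the second is $O_i(\delta^{(r+1)/2})$. Therefore
$$\sup_t|\mathcal R(t)|=O_i(\eta\delta^{1/2}),\qquad \mathbb E\mathcal R(\delta)=O_i(\eta\delta).$$

Let $\mathcal R_n$ be the residual of step $n$, and let $\mathbb E_n$ denote conditioning on the past at time $t_n$. By Lemma 9 the weights $w_{\{i\},a}(\mathbf Y_{t_n})$ have bounded moments. Hence
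$$\big\|\sup_t|\mathcal R_n(t)|\big\|_p\le C\eta\delta^{1/2},\qquad \|\mathbb E_n\mathcal R_n(\delta)\|_p\le C\eta\delta .$$
Now decompose
$$R^i_{t_n+t}=\sum_{k<n}\big(\mathcal R_k(\delta)-\mathbb E_k\mathcal R_k(\delta)\big)+\sum_{k<n}\mathbb E_k\mathcal R_k(\delta)+\mathcal R_n(t).$$
Apply the discrete BDG inequality to the first sum and the triangle inequality to the second. For the last term, bound the maximum over $n$ by the $\ell^p$ norm. This gives
$$\|R^i\|_{*,p}\le C\eta\big(M^{1/2}\delta^{1/2}+M\delta+M^{1/p}\delta^{1/2}\big)\le C\eta. \qquad ∎$$

**Proof of Theorem 1.** Well-posedness is Lemma 8. Both schemes are bounded by $|\xi^i|+M$, so (A2) holds.

We have $|\theta(z)-z|\le|z|^{r+2}$. By Lemmas 5 and 6, applying $\theta$ therefore changes $\Delta_i$ or $\Delta^\circ_i$ by $O_i(\delta^{r/2+1})$ in the supremum over $t$. So the full scheme satisfies (A1) with $\eta=\delta^{r/2}$. By Lemma 6, the decoupled scheme satisfies (A1) with $\eta=\delta^{r/2}+\sqrt{\delta/N}$. Apply Proposition 7. ∎

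## 6. The mean-field limit

We use the following consequence of the law of large numbers. Let $U^1,U^2,\dots$ be i.i.d. with law $\mu\in\mathcal P$. Suppose that $U^{i,N}$, $i\le N$, have bounded moments and that $\max_i\|U^{i,N}-U^i\|_2\to0$. Then
$$\max_i\|f_i(U^{1,N},\dots,U^{N,N})-f(U^i,\mu)\|_2\to0. \tag{6.1}$$
Indeed, the $\mathbb W_2$ distance from $\mu$ to the empirical measure of $U^1,\dots,U^N$ tends to zero in $L^2$. The same therefore holds for the $U^{i,N}$. Then (Lip) and Cauchy–Schwarz give convergence in $L^1$, and bounded moments upgrade this to $L^2$.

### Existence and uniqueness

Let $Y^{i,N,\delta}$ be the full scheme with $r=1$. Define $\bar Y^{i,\delta}$ by the same recursion, with $\mathrm{Law}(\bar Y^{i,\delta}_{t_n})$ in place of the empirical measure. The processes $\bar Y^{i,\delta}$ are i.i.d. Both schemes are bounded by $|\xi^i|+M$.

Fix $\delta$. Since $\theta$ is 1-Lipschitz, (6.1) and induction over the time steps give $\max_i\|Y^{i,N,\delta}-\bar Y^{i,\delta}\|_{*,2}\to0$ as $N\to\infty$. By Theorem 1,
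$$\limsup_{N\to\infty}\max_i\|X^{i,N}-\bar Y^{i,\delta}\|_{*,2}\le C\delta^{1/2}.$$
Hence $\bar Y^{i,\delta}$ is Cauchy as $\delta\to0$. The limits $\bar X^i$ are i.i.d., each is adapted to its own $(\xi^i,W^i)$, and $\max_i\|X^{i,N}-\bar X^i\|_{*,2}\to0$. They have all moments by Lemma 8 and Fatou's lemma. By (6.1) and dominated convergence we can pass to the limit in (1.2), so $\bar X^i$ solves (1.1).

For two solutions $\bar X,\bar X'$ with all moments, Itô's formula and (Mon) give
$$\mathbb E|\bar X_t-\bar X'_t|^2\le L_1\int_0^t\mathbb E|\bar X_s-\bar X'_s|^2\,ds.$$
Uniqueness follows from Gronwall's lemma.

### The rate

Estimates like the next one are known under bounds on second measure derivatives [13, 14]. Our proof compares sample sizes $N$ and $2N$, in the spirit of antithetic sampling [13], and needs only (S$_2$).

**Lemma 11.** *Assume (Lip) and (S$_2$). Let $U_1,U_2,\dots$ be i.i.d. with law $\mu\in\mathcal P$. For $p\ge2$,*
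$$\|f_1(U_1,\dots,U_N)-f(U_1,\mu)\|_p\le CN^{-1/2},$$
*where $C$ depends on $\mu$ only through bounds on its moments.*

*Proof.* Let $F_N=f_1(U_1,\dots,U_N)$ and $\bar F_N=\mathbb E[F_N\mid U_1]$. By (2.1), resampling any $U_j$ with $j\ne1$ changes $F_N$ by at most $C/N$ in $L^p$. So (3.5) gives
$$\|F_N-\bar F_N\|_p\le CN^{-1/2}.$$

It remains to bound the bias. Duplicating every atom leaves an empirical measure unchanged. In the system of $2N$ particles we therefore have
$$F_N=f_1(U_1,U_1,U_2,U_2,\dots,U_N,U_N).$$
Let $U_j'$ be independent copies of the $U_j$. Replace $(U_j,U_j)$ by $(U_j,U'_j)$, one pair at a time. After all $N$ replacements, the conditional expectation given $U_1$ is $\bar F_{2N}$.

By (2.1), the replacement for $j=1$ costs at most $C/N$ in $L^p$. For $j\ge2$, freeze the other $2N-2$ coordinates. Let $H(u,v)$ be the value of $f_1$ when the $j$-th pair equals $(u,v)$. The variables $U_j,U_j'$ are exchangeable and independent of the frozen coordinates. Given those coordinates, $H(U_j,U_j)-H(U_j,U_j')$ therefore has the same conditional mean as $\frac12\mathcal D(U_j,U_j')$, where
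$$\begin{aligned}\mathcal D(u,v)&=H(u,u)-H(v,u)-H(u,v)+H(v,v)\\&=\int_0^1\big(\partial_1H(z_s,u)-\partial_1H(z_s,v)\big)(u-v)\,ds,\qquad z_s=v+s(u-v).\end{aligned}$$

The two configurations in the integrand differ in one coordinate. That coordinate is neither particle 1 nor the particle being differentiated. Their distance in $|\cdot|_2$ is $|u-v|/\sqrt{2N}$. Thus (2.2) with $|J|=2$ gives
$$\|\mathcal D(U_j,U_j')\|_p\le CN^{-3/2}.$$

Summing over the pairs, $\|\bar F_N-\bar F_{2N}\|_p\le CN^{-1/2}$. By (6.1), $\bar F_{2^kN}\to f(U_1,\mu)$ in $L^2$ as $k\to\infty$. Summing the geometric series and using Fatou's lemma, we get $\|\bar F_N-f(U_1,\mu)\|_p\le CN^{-1/2}$. ∎

**Proof of Theorem 2.** Existence and uniqueness were proved above. Apply Lemma 10 to $\mathbf Y=\bar{\mathbf X}=(\bar X^1,\dots,\bar X^N)$. The residual is
$$R^i_t=\int_0^t\big(b(\bar X^i_s,\mu_s)-b_i(\bar{\mathbf X}_s)\big)ds+\int_0^t\big(\sigma(\bar X^i_s,\mu_s)-\sigma_i(\bar{\mathbf X}_s)\big)dW^i_s .$$
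Lemma 11 and BDG give $\|R^i\|_{*,p}\le CN^{-1/2}$ for every $p$. Hence $\|X^{i,N}-\bar X^i\|_{*,p}\le CN^{-1/2}$. The last assertion follows from Theorem 1, since $\delta\le1$. ∎

**Proof of Corollary 4.** We apply Proposition 7 with $r=2$. For the schemes of [1], the defect is $\rho_i(t)=t(b_\delta-b)(x_i,\mu^{\mathbf x})$. Since $|b_\delta-b|\le\delta(|b|^2+|b|^3)$, its supremum is $O_i(\delta^2)$. So (A1) holds with $\eta=\delta$.

Deleting the Lions-derivative term adds the mean-zero defect $-\int_0^t\Gamma_i(s)\,dW^i_s$, where
$$\Gamma_i(s)=\frac1N\sum_jD^L\sigma(x_i,\mu^{\mathbf x})(x_j)\,\sigma_j(\mathbf x)W^j_s .$$
The summands are independent centred Gaussians, so $\Gamma_i(s)=O_i(\sqrt{\delta/N})$ by (3.1). Thus (A1) holds with $\eta=\delta+\sqrt{\delta/N}$.

It remains to check (A2). In all cases $|b_\delta|\le\delta^{-1}$. Since $\sigma$ is Lipschitz, the integrand against $dW^i$ on step $n$ is bounded by $|\sigma_i|+C(|Z^1_i|+|\mathbf Z^1|_2)$. Its $L^p$ norm is therefore at most $C(1+\max_j\|Y^j_{t_n}\|_p)$.

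For $p\ge2$ put $h(t)=\max_j\|\sup_{s\le t}|Y_s^j|\|_p^2$, which is finite by induction over the steps. BDG gives
$$h(t)\le C\delta^{-2}+C\int_0^th(s)\,ds.$$
Gronwall's lemma yields (A2). The bounds for (1.2) now follow from Proposition 7, and those for (1.1) from Theorem 2. ∎

## 7. Proof of the lower bounds

The coefficients in Theorem 3 are globally Lipschitz and of the form in Example B, so all the hypotheses hold. The solutions are
$$X^{i,N}_T=\Big(W^i_T,\ \frac1N\sum_j\int_0^TW^j_t\,dW^i_t,\ \int_0^TW^i_t\,dt\Big),\qquad \bar X^i_T=\Big(W^i_T,\ 0,\ \int_0^TW^i_t\,dt\Big).$$
Part (a) follows from Itô's isometry.

**Reduction to one interval.** The best $\mathcal G_\ell$-measurable approximation is the conditional expectation. Up to a function of the Brownian increments, the second coordinate of $X_T^{i,N}$ equals
$$\frac1N\sum_{j\ne i}\sum_{n<M}I_{jn},\qquad I_{jn}=\int_{t_n}^{t_{n+1}}(W^j_s-W^j_{t_n})\,dW^i_s .$$
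Put $D_{jn}=I_{jn}-\mathbb E[I_{jn}\mid\mathcal G_\ell]$. By independence, this conditional expectation depends only on the observed integrals of $W^i$ and $W^j$ on interval $n$. Integrating out $W^j$ shows that $\mathbb E[D_{jn}\mid W^i]=0$. Given $W^i$, the $D_{jn}$ are independent. They are therefore orthogonal.

By Brownian scaling, the minimal mean-square error in the second coordinate is
$$\kappa_\ell\,\frac{T\delta(N-1)}{N^2},\qquad \kappa_\ell=\mathbb E\,\mathrm{Var}\Big(\int_0^1B'\,dB\ \Big|\ \mathcal S(B),\mathcal S(B')\Big).$$
Here $B,B'$ are independent scalar Brownian motions. The vector $\mathcal S(B)\in\mathbb R^k$, with $k=k(\ell)$, lists the iterated integrals of $(t,B)$ on $[0,1]$ of length at most $\ell$.

**Positivity of $\kappa_\ell$.** Suppose that $\kappa_\ell=0$. Then $\int_0^1B'\,dB$ is almost surely a function of $(\mathcal S(B),\mathcal S(B'))$. Multiply by $\int_0^1h\,dB'$, for $h\in L^2[0,1]$, and integrate out $B'$. It follows that
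$$\int_0^1\Big(\int_0^th(s)\,ds\Big)dB_t$$
is almost surely a function of $\mathcal S(B)$.

These Wiener integrals form an infinite-dimensional space. Choose $k+1$ orthonormal ones, $\zeta=(\zeta_1,\dots,\zeta_{k+1})$. Complete them to an orthonormal basis $(\zeta,\zeta^\perp)$ of the first Wiener chaos.

The components of $\mathcal S(B)$ lie in the sum of the chaoses of order at most $\ell$. By Hermite expansion, they are polynomials in $\zeta$ with coefficients depending on $\zeta^\perp$. But $\zeta$ is almost surely a function of $\mathcal S(B)$. Fixing a typical $\zeta^\perp$, we obtain a polynomial map $P:\mathbb R^{k+1}\to\mathbb R^k$ that is injective outside a Lebesgue null set.

Near a point where $DP$ has maximal rank, the constant rank theorem gives smooth coordinates in which $P$ does not depend on the last variable. By Fubini's theorem, such a map is not injective on any set of full measure. This contradiction proves (b).

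**The case $\ell=1$.** The conditional mean of $\int_0^1B'\,dB$ given $(B_1,B_1')$ is $B_1B_1'/2$. Hence $\kappa_1=\frac12-\frac14=\frac14$. In the third coordinate, each interval contributes the variance $\delta^3/12$ of the integral of a Brownian bridge. Summing over the $T/\delta$ intervals proves (c). ∎

## 8. Scope

Our hypotheses for $r=2$ are strictly weaker than those of the main theorem of [1]. They do not contain every setting cited above. We assume initial moments of all orders and (Mon) for every $c$, whereas [3, 4, 8] work with finite thresholds. We do not treat common noise, jumps, infinite time horizons or merely local monotonicity. The exponents in our rates are independent of $d$, but the constants may depend on it.
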